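\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\floor[1]{\lfloor{#1}\rfloor}
\newcommand\ZZ{\mathcal{Z}}

\title{Book drawings of complete bipartite graphs:\\ a staircase of crossing constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-page crossing number $\nu_k(G)$ is the least number of crossings in a drawing of $G$ in a book with $k$ pages. Since $K_{k,n}$ embeds in $k$ pages, crossings can be forced only in the graphs $K_{k+d,n}$ with $d\ge1$. De Klerk, Pasechnik, and Salazar found the asymptotic value $2n^2/k^2$ for $d=1$. We solve the problem for all $d=o(k)$, apart from a discrete set of critical orders of magnitude. The answer has infinitely many phase transitions: if $k^{1-1/r}\ll d\ll k^{1-1/(r+1)}$ and $n\gg k^2/d$, then
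\[
\nu_k(K_{k+d,n})\sim\Bigl(1+\frac1r\Bigr)\frac{d^2n^2}{k^2}.
\]
The constant is $2$ for bounded $d$, and $1$ for $d=k^{1-o(1)}$. Our formula also covers the values of $n$ at which crossings first appear. As a consequence, for $m^{1+1/(r+1)}\ll n\ll m^{1+1/r}$ the pagenumber of $K_{m,n}$ is $m-\bigl(\frac{r}{2r+2}+o(1)\bigr)m^2/n$.
\end{abstract}

{\bf Keywords:} book crossing number, pagenumber, complete bipartite graphs

{\bf AMS Subject Classification:} 05C10, 05C35, 05C62

\section{Introduction}

Embeddings of graphs in books were developed by Bernhart and Kainen~\cite{BK} and by Chung, Leighton, and Rosenberg~\cite{CLR}. In a {\em $k$-page drawing} of a graph $G$, the vertices are placed on a line, and each edge is drawn in one of $k$ half-planes (the {\em pages}) bounded by this line. The least possible number of crossings is the {\em $k$-page crossing number} $\nu_k(G)$. A drawing without crossings is an {\em embedding}, and the least $k$ with $\nu_k(G)=0$ is the {\em pagenumber} $p(G)$.

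We work in the circular model. The vertices lie on a circle, each edge is a chord assigned to one of the pages, and two edges in the same page cross if their ends alternate. In $K_{m,n}$ we have $m$ {\em black} and $n$ {\em white} vertices. We write $a\ll b$ for $a=o(b)$, and $a_+$ for $\max\{a,0\}$.

\subsection{Pagenumbers of $K_{m,n}$}

One page for each black vertex gives $p(K_{m,n})\le m$, and the problem is to decide how many pages can be saved. Constructions were given in~\cite{BK}, by Muder, Weaver, and West~\cite{MWW}, and by Enomoto, Nakamigawa, and Ota~\cite{ENO}. The last authors showed that one page can be saved if $n\le\floor{m^2/4}$, and that the least $n$ with $p(K_{m,n})=m$ is $m^2/4+O(m^{7/4})$. We know of no asymptotically sharp result in the literature on saving two or more pages.

\subsection{$k$-page drawings of $K_{m,n}$ for fixed $k$}

Riskin~\cite{Riskin} computed $\nu_1(K_{m,n})$ when $m$ divides $n$. The value of $\nu_2(K_{m,n})$ follows from the recent proof of Zarankiewicz's conjecture~\cite{OpenAI}. For general $k$, de Klerk, Pasechnik, and Salazar~\cite{DPS} constructed drawings with at most $\binom m2\binom n2/k^2$ crossings. For fixed $k\ge2$ and $m,n\to\infty$, these are optimal up to a factor $6k/(4k-1)+o(1)$~\cite{Kn}.

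\subsection{$k$-page drawings of $K_{k+d,n}$}

The work closest to ours is the treatment of $K_{k+1,n}$ in~\cite{DPS}. There $\nu_k(K_{k+1,n})$ is computed exactly for $2\le k\le6$, and the theorem of Enomoto et al.~is used to prove that
\begin{equation}\label{eq:dps}
\lim_{k\to\infty}\ \lim_{n\to\infty}\frac{\nu_k(K_{k+1,n})}{2n^2/k^2}=1 .
\end{equation}
For $2\le d\ll k$ and $n\gg k^2/d$, the general bounds are far apart. The drawings of~\cite{DPS} have about $dn^2/(2k)$ crossings. For even $k$, an inequality of Hungerl\"ander~\cite[Theorem 3]{Hun}, applied to $k/2$ pairs of pages, gives the lower bound $(1/2-o(1))d^2n^2/k^2$.

\section{Main results}

Throughout, $k\to\infty$, and $d$ and $n$ are positive integers that may depend on $k$. We say that
\begin{itemize}
\item $d$ is in {\em range $1$} if $d\ll k^{1/2}$ (this includes every constant $d$);
\item $d$ is in {\em range $r$}, for a fixed integer $r\ge2$, if $k^{1-1/r}\ll d\ll k^{1-1/(r+1)}$;
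\item $d$ is in {\em range $\infty$} if $d=k^{1-o(1)}$ and $d\ll k$.
\end{itemize}
We put $\sigma_r:=r/(2r+2)$ and $\sigma_\infty:=1/2$.

\subsection{The $k$-page crossing number of $K_{k+d,n}$}

\begin{theorem}\label{thm:cr}
Let $d$ be in range $r$, where $1\le r\le\infty$. Then, for every $n=n(k)$,
\[
\nu_k(K_{k+d,n})=(1+o(1))\sum_{j\ge1}\bigl(dn-j\sigma_rk^2\bigr)_+ +o(k^2).
\]
In particular, if $n\gg k^2/d$, then
\[
\nu_k(K_{k+d,n})\sim\Bigl(1+\frac1r\Bigr)\frac{d^2n^2}{k^2}.
\]
\end{theorem}

Thus the constant $2$ in~\eqref{eq:dps} persists until $d$ is of order $k^{1/2}$. It then drops to $3/2$, at $k^{2/3}$ it drops to $4/3$, at $k^{3/4}$ to $5/4$, and so on.

\subsection{Pagenumbers}

\begin{theorem}\label{thm:emb}
Let $d$ be in range $r$, where $1\le r\le\infty$. The largest $n$ such that $K_{k+d,n}$ embeds in $k$ pages is $(\sigma_r+o(1))k^2/d$.
\end{theorem}

This tells us how many pages can be saved in an unbalanced complete bipartite graph.

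\begin{corollary}\label{cor:page}
Let $m\to\infty$. If $m^{1+1/(r+1)}\ll n\ll m^{1+1/r}$ for a fixed integer $r\ge1$, then
\[
p(K_{m,n})=m-\Bigl(\frac{r}{2r+2}+o(1)\Bigr)\frac{m^2}{n}.
\]
If $n=m^{1+o(1)}$ and $n\gg m$, then the same holds with the constant $1/2$.
\end{corollary}

\subsection{The strategy}

A white vertex has $k+d$ edges and only $k$ pages, and so at least $d$ of its edges repeat a page. We record such a repetition by a pair (page, black vertex), called a {\em slot}. Two white vertices that use the same slot produce a crossing, and so the task is to bound the number of slots in use.

We group the black vertices into clusters of nearly consecutive vertices. Roughly speaking, we show that the number of slots in use at a black vertex $x$ is at most the number of black vertices whose clusters are about $k/d$ or more times smaller than the cluster of $x$. In range $r$ there is room for only $r+1$ sizes so far apart. This leads to the edge density $\sigma_r$ of a complete $(r+1)$-partite graph. The argument is given in Section~\ref{sec:lower}.

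In Section~\ref{sec:upper} we construct matching drawings from a recursive vertex order, with black blocks of $r+1$ different sizes. The theorems are deduced in Section~\ref{sec:proofs}. Our results do not reach the case in which $m/k$ stays bounded away from $1$; see Section~\ref{sec:con}.

\section{$k$-page crossing numbers of $K_{k+d,n}$: lower bounds}\label{sec:lower}

In this section $m:=k+d$, $d\ll k$, and $n=\Theta(k^2/d)$. We consider a $k$-page drawing of $K_{m,n}$ with $\chi=O(k^2)$ crossings. We also take a number $\Lambda=\Lambda(k)\ge1$ with $\Lambda d\ll k$, to be specified in Section~\ref{sub:lb}, and we put $K:=\floor{\sqrt{k/(\Lambda d)}}$. Then
\begin{equation}\label{eq:K}
K\to\infty,\qquad K\Lambda d\ll k,\qquad K\Lambda m\ll n .
\end{equation}
Arcs of the circle, such as $[a,b]$ or $(a,b]$, run clockwise from $a$ to $b$. For an arc $A$, we let $|A|$ denote the number of {\em black} vertices in $A$.

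\subsection{Uncrossed edges}

The first lemma combines Euler's formula with the sampling argument familiar from the crossing lemma.

\begin{lemma}\label{lem:euler}
Consider $q$ disjoint closed arcs, a set $U$ of white vertices outside these arcs, and a set of edges of one page that join $U$ to the arcs and have $c$ crossings among themselves. Let $a(v)$ be the number of arcs to which $v\in U$ is joined by these edges. Then, for $0<\rho\le1$,
\[
\sum_{v\in U}(a(v)-1)_+\le 2q/\rho+\rho c .
\]
\end{lemma}

\begin{proof}
We may assume that $a(v)\ge1$ for all $v$, and that there is at most one edge from each $v$ to each arc. Keep each vertex of $U$, with its edges, independently with probability $\rho$. Then delete one edge from each surviving crossing. Suppose that $u$ vertices of $U$ and $e$ edges remain. Contract each arc to a point, and join the $u$ vertices to a new vertex outside the circle. We obtain a simple bipartite planar graph with $u+q+1$ vertices and $e+u$ edges. Hence $e+u\le2(u+q)$. Taking expectations gives $\rho\sum_v(a(v)-1)-\rho^2c\le2q$.
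\end{proof}

A page is {\em good} for a white vertex $w$ if it contains at least one edge at $w$, and none of its edges at $w$ is crossed. Otherwise it is {\em bad} for $w$. Let $\delta(w)$ be the number of pages that are bad for $w$. We claim that
\begin{equation}\label{eq:delta}
\sum_w\delta(w)\le 2km+3\chi=O(k^2).
\end{equation}
Indeed, let $n_i$ be the number of white vertices with an edge in page $i$. Apply Lemma~\ref{lem:euler} to each page, with $\rho=1$ and with the black vertices as the arcs. The sum of these inequalities is $mn-\sum_in_i\le2km+\chi$. Hence $\sum_i(n-n_i)\le2km+\chi$. Each crossing involves two white vertices, and so~\eqref{eq:delta} follows.

If page $i$ is good for $w$, we fix one edge $wz_i(w)$ in page $i$. Any assertion about $z_i(w)$ will include the assertion that page $i$ is good for $w$. We shall repeatedly use the following fact:
\begin{equation}\label{eq:inj}
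\text{\em the map $i\mapsto z_i(w)$ is injective, and misses exactly $d+\delta(w)$ black vertices.}
\end{equation}

Let $1\le h\le n/2$ be an integer. Split the white vertices into groups of consecutive white vertices, each of size at least $h$ and less than $2h$. From each group choose a vertex that minimizes $\delta$. We call the resulting set $\Sigma$ an {\em $h$-net}, and the open arcs between consecutive vertices of $\Sigma$ its {\em gaps}. The net has at most $n/h$ vertices, each gap has fewer than $4h$ white vertices, and by~\eqref{eq:delta}
\begin{equation}\label{eq:net}
\Delta(\Sigma):=\sum_{w\in\Sigma}\delta(w)=O(k^2/h).
\end{equation}

Given $\Sigma$, the edges $wz_i(w)$ with $w\in\Sigma$ are the {\em walls} of page $i$. No edge crosses a wall. The walls cut the disc of page $i$ into closed {\em faces}. The boundary of a face with $q\ge1$ walls consists of these walls alternating with $q$ arcs of the circle, which we call its {\em corners}. A corner may be a single black vertex. If there are no walls, the whole circle is the only corner.

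A vertex of $\Sigma$ is interior to a corner exactly when the page is bad for it. We cut the corners at these vertices into {\em pieces}. Each piece lies in the closure of a gap. A face is {\em regular} if it has exactly two walls and no vertex of $\Sigma$ is interior to one of its corners. Otherwise it is {\em irregular}.

\begin{lemma}\label{lem:faces}
The irregular faces of all the pages have at most $Q(\Sigma):=8m+7\Delta(\Sigma)$ pieces in total. In particular, at most $Q(\Sigma)$ walls bound irregular faces.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(\Sigma)$. Consider a face with exactly one wall. Either a vertex of $\Sigma$ is interior to its corner, or this corner runs from an end of a gap to a black vertex in that gap. Each edge lies in only one page, and so there are at most $\Delta+2m$ such faces in total.

In each page, the faces and walls form a tree. In a tree, the sum of the degrees different from $2$ is at most four times the number of leaves. Thus the faces with one wall or at least three walls have at most $4(\Delta+2m)$ corners. The irregular faces with two walls have at most $2\Delta$ corners. Cutting the corners, and counting the pieces in pages without walls, adds at most $\Delta$.
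\end{proof}

\subsection{Clusters and slots}

A closed arc $A$ with black ends (possibly a single black vertex) is {\em dense} if it contains at most $4K|A|$ white vertices. The {\em clusters} are the components of the union of all dense arcs. We bound this union as in the usual proof of the one-dimensional maximal inequality. A minimal family of dense arcs with the same union covers each point at most twice. Hence the clusters contain at most $8Km=o(n)$ white vertices. In particular, each cluster is a proper arc.

Each black vertex $x$ lies in a cluster, and we let $s(x)$ be the number of black vertices in that cluster. The definition gives, for each positive integer $\ell\le m$:
\begin{equation}\label{eq:gap}
\text{\em if a gap of a $K\ell$-net has at least $\ell$ black vertices, they all lie in one cluster.}
\end{equation}

A {\em slot} is a pair $(i,x)$, where $i$ is a page and $x$ is a black vertex. A white vertex $v$ {\em uses} $(i,x)$ if $v$ lies in no cluster and page $i$ contains edges $vx$ and $vx'$, where $x'$ comes after $x$ in the cluster of $x$. A set of white vertices is {\em large} if it has $n-o(n)$ elements.

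\begin{proposition}\label{pro:slots}
Suppose that the vertices of a large set $V$ use $S$ different slots in total. Then, for each fixed integer $J\ge1$,
\[
\chi\ge\sum_{j=1}^J(dn-jS)_+-o(k^2).
\]
\end{proposition}

\begin{proof}
Take a $K$-net $\Sigma$. Remove from $V$ the vertices that lie in a cluster, in $\Sigma$, or in a gap that contains a black vertex. By~\eqref{eq:K}, $V$ remains large.

Let $c_i(v)$ be the number of clusters to which $v\in V$ is joined in page $i$. The number of slots used by $v$ is
\[
m-\sum_ic_i(v)\ge d-\sum_i(c_i(v)-1)_+ .
\]
The edges at $v$ in page $i$ lie in one face. If this face is regular, then the corner containing $v$ has no black vertices. By~\eqref{eq:gap}, the black vertices of the other corner lie in one cluster, and so $c_i(v)\le1$.

To each irregular face we apply Lemma~\ref{lem:euler}. For $U$ we take the vertices of $V$ on this face. For the arcs we take its pieces that contain black vertices, shortened so that their ends are black. Each such arc lies in one cluster, and so
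\[
\sum_{v\in V}\sum_i(c_i(v)-1)_+\le2Q(\Sigma)/\rho+\rho\chi .
\]
By~\eqref{eq:net}, $Q(\Sigma)=o(k^2)$. With $\rho=\sqrt{Q(\Sigma)}/k$, the right hand side is $o(k^2)$. Thus, if $\mu(i,x)$ is the number of vertices of $V$ that use $(i,x)$, then $\sum\mu(i,x)\ge dn-o(k^2)$.

Suppose that $v$ and $v'$ both use $(i,x)$, where $x,v,v'$ are in clockwise order. Let $v'x'$ be an edge of page $i$ with $x'$ after $x$ in its cluster. Then $vx$ and $v'x'$ cross. This crossing determines $i$, $x$, $v$, and $v'$. Therefore
\[
\chi\ge\sum_{i,x}\binom{\mu(i,x)}2=\sum_{j\ge1}\sum_{i,x}(\mu(i,x)-j)_+\ge\sum_{j=1}^J\Bigl(\sum_{i,x}\mu(i,x)-jS\Bigr)_+ .\qedhere
\]
\end{proof}

\subsection{Counting slots}

Let $Z=[w,w']$ be an arc whose ends are distinct white vertices, and let $x$ be a black vertex whose cluster is disjoint from $Z$. Suppose that a vertex $v\in(w,w')$ uses $(i,x)$, by means of the edges $vx$ and $vx'$. Then $w,v,w',x,x'$ are in clockwise order. The edges $wz_i(w)$ and $w'z_i(w')$ are uncrossed, and so, whenever they exist,
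\begin{equation}\label{eq:order}
z_i(w)\notin(w',x]\qquad\text{and}\qquad z_i(w')\in Z\cup(w',x].
\end{equation}

\begin{lemma}\label{lem:global}
For $Z$ and $x$ as above, the vertices in $(w,w')$ use at most $|Z|+d+\delta(w)+\delta(w')$ slots at $x$.
\end{lemma}

\begin{proof}
Let $P$ be the set of pages of these slots. Put $A:=(w',x]$ and $P':=\{i:z_i(w)\in A\}$. By~\eqref{eq:inj}, $|P'|\ge|A|-d-\delta(w)$. By~\eqref{eq:order}, $P$ and $P'$ are disjoint.

If $i\in P\cup P'$ is good for $w'$, then $z_i(w')\in Z\cup A$. For $i\in P$ this is~\eqref{eq:order}, and for $i\in P'$ it holds because $wz_i(w)$ is uncrossed. Hence $|P|+|P'|\le|Z|+|A|+\delta(w')$.
\end{proof}

We shall add such bounds over many arcs $Z$, and an error $d$ for each pair $(Z,x)$ is then too much. The next lemma replaces $A$ by the part of $A$ in the gap of $x$. In this way the error $d$ is shared among all the gaps.

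\begin{lemma}\label{lem:local}
Let $\Sigma$ be a net, and let $\ZZ$ be a family of $t$ disjoint closed arcs, each with two distinct ends in $\Sigma$. Let $X$ be a set of black vertices, each lying in a gap with at most $\ell$ black vertices. For $x\in X$, let $\ZZ_x\subseteq\ZZ$ consist of arcs disjoint from the cluster of $x$. Let $u(x)$ be the number of slots at $x$ used by vertices of $\bigl(\bigcup\ZZ_x\bigr)\setminus\Sigma$. Then
\[
\sum_{x\in X}\Bigl(u(x)-\sum_{Z\in\ZZ_x}|Z|\Bigr)_+\le\ell\,\bigl(2Q(\Sigma)+\Delta(\Sigma)+dt\bigr).
\]
\end{lemma}

\begin{proof}
Call a slot $(i,x)$ with $x\in X$ {\em exceptional} if $x$ lies on an irregular face of page $i$. A piece contains at most $\ell$ vertices of $X$, and so there are at most $\ell Q(\Sigma)$ exceptional slots.

Fix $x\in X$ and $Z=[w,w']\in\ZZ_x$. Let $R=(g,g')$ be the gap containing $x$, and put $A:=(g,x]$. Note that $A\subseteq(w',x]$. Let $P$ be the set of pages $i$ such that $(i,x)$ is not exceptional and is used by a vertex of $Z\setminus\Sigma$. Let $P':=\{i:z_i(w)\in A\}$. By~\eqref{eq:order}, $P$ and $P'$ are disjoint.

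\medskip\noindent{\sc Claim.} {\em If $i\in P\cup P'$, then $z_i(w')\in A$, or $z_i(g)\in Z$, or some wall of page $i$ with white end in $Z$ and black end in $R$ bounds an irregular face.}
\medskip

Suppose that the first two alternatives fail. Consider all the walls of page $i$ with white end in $Z$ and black end in $A$. If $i\in P$, add to them one edge $vx$ of page $i$ with $v\in Z\setminus\Sigma$. This set of edges is not empty. Let $v_0y$ be its member whose white end $v_0$ comes last in $Z$. Then $v_0\ne w'$, since the first alternative fails.

If $v_0y$ is a wall, let $F$ be the face that it bounds on the side of the arc $(v_0,y)$. If this face is irregular, we are done. If $v_0y$ is the added edge $vx$, let $F$ be the face containing it; this face is regular, since $(i,x)$ is not exceptional. So it suffices to obtain a contradiction when $F$ is regular.

In that case no vertex of $\Sigma$ is interior to a corner of $F$. Hence $v_0$ and $y$ lie in different corners. The corner of $v_0$ ends at a vertex $a\in(v_0,w']$, the corner of $y$ starts at a vertex $b\in[g,y]$, and $ab$ is a wall. If $a$ is its white end, then $b\in A$, contrary to the choice of $v_0$. If $b$ is its white end, then $b=g$ and $z_i(g)=a\in Z$, which we have excluded. This proves the claim.

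\medskip
By~\eqref{eq:inj}, the first alternative holds for at most $|A|$ pages, and the second for at most $|Z|$ pages. Let $e(Z,R)$ be the number of walls, over all the pages, of the kind described in the third alternative. Let $f(w,R)$ be the number of black vertices in $R$ missed by the map $i\mapsto z_i(w)$. Then $|P'|\ge|A|-f(w,R)$, and so
\[
|P|\le|Z|+e(Z,R)+f(w,R).
\]
We now sum the last two terms over $x$ and $Z$. Each gap $R$ arises from at most $\ell$ vertices $x$. By Lemma~\ref{lem:faces}, $\sum_{Z,R}e(Z,R)\le Q(\Sigma)$. By~\eqref{eq:inj}, $\sum_Rf(w,R)=d+\delta(w)$, and the sum of this over $Z$ is at most $dt+\Delta(\Sigma)$. Adding the exceptional slots gives the result.
\end{proof}

For $\theta\ge1$, let $m_\theta$ be the number of black vertices $y$ with $s(y)<\theta$. For a set $V$ of white vertices, let $u_V(x)$ be the number of slots at $x$ used by vertices of $V$.

\begin{proposition}\label{pro:key}
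Let $\theta\ge1$, and let $\ell\le m$ be a positive integer with $\ell\le\Lambda\theta$. Then there is a large set $V$ such that
\[
\sum_{x:\,s(x)\le\ell}\bigl(u_V(x)-m_\theta\bigr)_+=o(k^2).
\]
The error terms are uniform in $\theta$ and $\ell$.
\end{proposition}

\begin{proof}
If every cluster has fewer than $\theta$ black vertices, then $u_V(x)\le k\le m_\theta$ and there is nothing to prove. Otherwise, remove from the circle the clusters with at least $\theta$ black vertices. This leaves at most $m/\theta$ open arcs, which we call {\em sectors}. Together they contain $m_\theta$ black vertices.

Take a $K\ell$-net $\Sigma$. In each sector that contains at least two vertices of $\Sigma$, take the closed arc from the first to the last of them. Let $\ZZ$ be the family of these arcs. Let $V$ consist of the white vertices $v\in\bigl(\bigcup\ZZ\bigr)\setminus\Sigma$ that lie in no cluster and satisfy $\delta(v)\le k/K$.

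The clusters contain at most $8Km$ white vertices, and $\Sigma$ has at most $n/K$. By~\eqref{eq:delta}, only $O(Kk)$ vertices have $\delta(v)>k/K$. Each sector has at most $8K\ell$ white vertices outside $\bigcup\ZZ$, which gives at most $8K\Lambda m$ in total. By~\eqref{eq:K}, $V$ is large.

Let $X:=\{x:s(x)\le\ell\}$. For $x\in X$, let $\ZZ_x$ consist of the arcs of $\ZZ$ in the sectors that do not contain $x$. These arcs are disjoint from the cluster of $x$. Define $u(x)$ as in Lemma~\ref{lem:local}. We claim that
\begin{equation}\label{eq:other}
\sum_{x\in X}\Bigl(u(x)-\sum_{Z\in\ZZ_x}|Z|\Bigr)_+=o(k^2).
\end{equation}
By~\eqref{eq:gap}, each $x\in X$ lies in a gap with at most $\ell$ black vertices. If $\ell\le k/\sqrt K$, then Lemma~\ref{lem:local} and~\eqref{eq:net} bound the left hand side by
\[
O\Bigl(\ell m+\frac{k^2}K+\frac{\ell dm}\theta\Bigr)=O\Bigl(\frac{k^2}{\sqrt K}+\Lambda dk\Bigr)=o(k^2).
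\]
If $\ell>k/\sqrt K$, then Lemma~\ref{lem:global} bounds each summand by
\[
\frac{dm}\theta+\Delta(\Sigma)=O\Bigl(\sqrt K\,\Lambda d+\frac k{\sqrt K}\Bigr)=o(k).
\]
This proves~\eqref{eq:other}.

It remains to consider the sector $C$ that contains $x$, if there is one. Removing the cluster of $x$ splits $C$ into two arcs. In each of them that contains at least two vertices of $V$, apply Lemma~\ref{lem:global} with $w$ and $w'$ the first and the last of these vertices. A single white vertex uses at most one slot at $x$. Hence the vertices of $V\cap C$ use at most $|C|+2(d+2k/K+2)=|C|+o(k)$ slots at $x$. Since $|C|+\sum_{Z\in\ZZ_x}|Z|\le m_\theta$, the proposition follows.
\end{proof}

\subsection{The lower bound}\label{sub:lb}

\begin{lemma}\label{lem:lower}
Let $d$ be in range $r$, where $1\le r\le\infty$, and let $n=\Theta(k^2/d)$. Then
\[
\nu_k(K_{k+d,n})\ge\sum_{j\ge1}(dn-j\sigma_rk^2)_+-o(k^2).
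\]
\end{lemma}

\begin{proof}
The sum has a bounded number of nonzero terms, and is $O(k^2)$. So it suffices to consider drawings with $O(k^2)$ crossings.

Suppose first that $r$ is finite. Take $\Lambda:=m^{1/(r+1)}$, so that $\Lambda d\ll k$. For $0\le a\le r$, let $X_a$ be the set of black vertices with $\Lambda^a\le s(x)<\Lambda^{a+1}$; vertices with $s(x)=m$ are put in $X_r$. For each $a$, apply Proposition~\ref{pro:key} with $\theta=\Lambda^a$ and $\ell=\floor{\Lambda^{a+1}}$. The intersection of the $r+1$ resulting sets is large. The number of slots that it uses is at most
\[
\sum_{0\le b<a\le r}|X_a|\,|X_b|+o(k^2)\le\frac{m^2}2\Bigl(1-\frac1{r+1}\Bigr)+o(k^2)=(\sigma_r+o(1))k^2 .
\]
Proposition~\ref{pro:slots} now gives the result.

For $r=\infty$, take $\Lambda:=1$ and fix a positive integer $q$. List the black vertices by nondecreasing $s(x)$, and cut the list into consecutive parts $X_1,\ldots,X_q$ of size $m/q+O(1)$. For each $a$, apply Proposition~\ref{pro:key} with $\theta=\ell=\max_{x\in X_a}s(x)$. Here $m_\theta\le|X_1|+\cdots+|X_a|$. We obtain a large set that uses at most $\bigl(\frac12+\frac1{2q}+o(1)\bigr)k^2$ slots. Since $q$ is arbitrary, Proposition~\ref{pro:slots} again gives the result.
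\end{proof}

\section{$k$-page crossing numbers of $K_{k+d,n}$: upper bounds}\label{sec:upper}

We call a $k$-page embedding of $K_{k+d,N}$ {\em balanced} if each white vertex has one or two edges in every page. Each white vertex then has two edges in exactly $d$ pages. For $d=1$ this notion, and the way in which we use it in Proposition~\ref{pro:blow}, come from~\cite{DPS}. The new ingredient is the construction in Proposition~\ref{pro:cons}.

\subsection{From balanced embeddings to drawings}

\begin{proposition}\label{pro:blow}
If $K_{k+d,N}$ has a balanced $k$-page embedding, then for every $n$
\[
\nu_k(K_{k+d,n})\le\sum_{j\ge1}(dn-jdN)_+ .
\]
\end{proposition}

\begin{proof}
Write $n=t_1+\cdots+t_N$, where the nonnegative integers $t_a$ differ by at most one. Replace the $a$th white vertex by $t_a$ consecutive copies, whose edges keep their pages. Edges at copies of different vertices do not cross. Two copies of the same vertex produce one crossing in each of the $d$ pages in which they have two edges. The total is $d\sum_a\binom{t_a}2=d\sum_{j\ge1}(n-jN)_+$.
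\end{proof}

\subsection{Constructing balanced embeddings}

Let $r,g,M$ be positive integers such that $r!$ divides $g$ and $2r\le g\le M$. For $1\le b\le r$, put
\[
h_b:=1+\Bigl\lfloor\frac bg\bigl(M^b-gM^{b-1}\bigr)\Bigr\rfloor .
\]

\begin{proposition}\label{pro:cons}
If $k\ge(r+1)M^r$ and $d\le\sum_{b=1}^rM^{r-b}h_b$, then $K_{k+d,\,gM^r}$ has a balanced $k$-page embedding.
\end{proposition}

\begin{proof}
We first embed $K_{k,gM^r}$, and then enlarge some blocks of black vertices.

\medskip\noindent{\em The vertex order.}
Define words in the letters $\mathsf B$ (black) and $\mathsf W$ (white) by
\[
U_0:=\mathsf W^g\,\mathsf B,\qquad U_b:=(U_{b-1})^M\,\mathsf B^{M^b}\quad(1\le b\le r).
\]
The word $U_1$ is essentially the arrangement used in~\cite{ENO} and~\cite{DPS}. The last $M^b$ letters of a copy of $U_b$ form a {\em block of level $b$}. By induction, $U_b$ has $gM^b$ white letters, and $M^b$ black letters of each of the levels $0,\ldots,b$.

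Write $U_r$ clockwise on the circle, followed by $k-(r+1)M^r$ further black vertices, each of which is a block by itself. For a vertex $v$, let $\gamma(v)$ be the number of black vertices before $v$ in this list. Put the edge from a black vertex $c$ to a white vertex $w$ in page $\gamma(c)+\gamma(w)$ modulo $k$.

If two chords $cw$ and $c'w'$ cross, then we may name them so that $c,c',w,w'$ are in clockwise order. Their page numbers differ by $|[c,c')|+|(w,w')|$ modulo $k$, and this number lies between $1$ and $k-1$. So we have an embedding, in which each white vertex has one edge in every page. We call its black vertices {\em old}.

\medskip\noindent{\em Offsets.}
Fix $1\le b\le r$, and put $\lambda:=g/b$, an integer that is at least $2$. Give weight $1$ to $\mathsf W$ and weight $-\lambda$ to $\mathsf B$. For $a<b$, the word $U_a$ has weight $gM^a(1-(a+1)/b)\ge0$. In particular $U_{b-1}$ has weight $0$. By induction on $a$, every prefix of $U_a$ has nonnegative weight. Indeed, a prefix that ends in the last block weighs at least as much as $U_a$. Any other prefix is white (if $a=0$), or consists of copies of $U_{a-1}$ followed by a prefix of $U_{a-1}$.

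Each white vertex $w$ lies in a copy of $U_{b-1}$. Let $\omega(w)$ be the weight of the letters before $w$ in this copy. Then $0\le\omega(w)<gM^{b-1}$. Let $w\ne w'$ be white vertices, and let $\beta$ be the number of old black vertices in $(w,w')$. Full copies of $U_{b-1}$ have weight $0$, and so $\omega(w')-\omega(w)$ is the total weight of those letters in $[w,w')$ that belong to copies of $U_{b-1}$. Hence
\begin{equation}\label{eq:omega}
\omega(w')\ge\omega(w)+1-\lambda\beta .
\end{equation}

\medskip\noindent{\em Enlarging the blocks.}
There are $M^{r-b}$ blocks of level $b$. So we can assign to each block $R$ of level $b\ge1$ an integer $0\le d_R\le h_b$, in such a way that $\sum_Rd_R=d$. Blocks with $d_R=0$, and the remaining blocks, are left unchanged.

Let $R$ have level $b$, let $d_R\ge1$, and put $p:=M^b$. Replace the old vertices $c_1,\ldots,c_p$ of $R$ by new vertices $x_1,\ldots,x_{p+d_R}$, both listed clockwise. With $\lambda$ and $\omega$ defined for this level, the {\em marks} of a white vertex $w$ are the integers
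\[
\omega(w)+1+j\lambda,\qquad 0\le j<d_R .
\]
They lie between $1$ and $gM^{b-1}+(h_b-1)\lambda\le p$. Let $H_w(y)$ be the number of marks of $w$ smaller than $y$, and put $f_w(y):=y-H_w(y)$. Place the edge $wx_y$ in the page of the old edge $wc_{f_w(y)}$.

The map $f_w$ sends $\{1,\ldots,p+d_R\}$ monotonically onto $\{1,\ldots,p\}$. Since $\lambda\ge2$, it takes no value more than twice. Thus each white vertex has one or two edges in every page.

\medskip\noindent{\em There are no crossings.}
Two crossing chords that end in different blocks inherit their pages from two crossing old chords, and so lie in different pages. The same holds for two crossing chords that end in one unchanged block.

Now consider crossing chords $wx_y$ and $w'x_{y'}$ that end in the same enlarged block $R$, with $y<y'$. Then $x_y,x_{y'},w,w'$ are in clockwise order, and the number $\beta$ in~\eqref{eq:omega} is at most $k-p$. The two page numbers differ by
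\[
D:=\beta+f_{w'}(y')-f_w(y)
\]
modulo $k$. Clearly $D\le(k-p)+(p-1)<k$.

Suppose that the mark of $w'$ with index $j\ge\beta$ is at most $y$. By~\eqref{eq:omega}, the mark of $w$ with index $j-\beta$ is then at most $y-1$. Hence $H_{w'}(y+1)\le H_w(y)+\beta$, and
\[
D\ge\beta+f_{w'}(y+1)-f_w(y)=\beta+1-H_{w'}(y+1)+H_w(y)\ge1 .
\]
So the two chords lie in different pages.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Let $d$ be in range $r$, where $1\le r\le\infty$. Then $K_{k+d,N}$ has a balanced $k$-page embedding for some $N=(\sigma_r+o(1))k^2/d$.
\end{lemma}

\begin{proof}
Let $r$ be finite, and put $M:=\floor{(k/(r+1))^{1/r}}$. If $r=1$, take $g:=\floor{M/d}$. Then $h_1=\floor{M/g}\ge d$, and Proposition~\ref{pro:cons} gives $N=gM\sim k^2/(4d)$.

If $r\ge2$, we use the estimate
\[
\sum_{b=1}^rM^{r-b}h_b\ge\binom{r+1}2M^r\Bigl(\frac1g-\frac1M\Bigr).
\]
Let $g$ be the largest multiple of $r!$ for which the right hand side is at least $d$. Since $k^{1-1/r}\ll d\ll k$, we have $g\sim rk/(2d)$ and $1\ll g\ll M$. Proposition~\ref{pro:cons} gives $N=gM^r\sim\sigma_rk^2/d$.

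This argument used only that $k^{1-1/r}\ll d\ll k$. In range $\infty$ it therefore applies with every fixed $r\ge2$, and $\sigma_r\to1/2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cr} and~\ref{thm:emb} and Corollary~\ref{cor:page}}\label{sec:proofs}

Put $\varphi(x):=\sum_{j\ge1}(x-j)_+$. This function is continuous, and $\varphi(x)\sim x^2/2$ as $x\to\infty$. With $x:=dn/(\sigma_rk^2)$, the sum in Theorem~\ref{thm:cr} equals $\sigma_rk^2\varphi(x)$. If $x\to\infty$, this is asymptotic to $d^2n^2/(2\sigma_rk^2)=(1+1/r)d^2n^2/k^2$. So the second assertion of the theorem follows from the first.

The upper bound in Theorem~\ref{thm:cr} follows from Lemma~\ref{lem:upper} and Proposition~\ref{pro:blow}. For the lower bound we may pass to a subsequence on which $x$ has a limit in $[0,\infty]$. If the limit is $0$, there is nothing to prove. If it is positive and finite, we apply Lemma~\ref{lem:lower}.

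Suppose that $x\to\infty$. Fix $C>0$, and put $n':=\floor{C\sigma_rk^2/d}$. Each crossing involves exactly two white vertices. Averaging over all sets of $n'$ white vertices, and applying Lemma~\ref{lem:lower}, we get
\[
\nu_k(K_{k+d,n})\ge\frac{n(n-1)}{n'(n'-1)}\,\nu_k(K_{k+d,n'})\ge\Bigl(\frac{\varphi(C)}{C^2}-o(1)\Bigr)\frac{d^2n^2}{\sigma_rk^2}.
\]
Letting $C\to\infty$ completes the proof of Theorem~\ref{thm:cr}.

For Theorem~\ref{thm:emb}, the embeddings are supplied by Lemma~\ref{lem:upper}. Conversely, fix $\varepsilon>0$ and let $n=\lceil(\sigma_r+\varepsilon)k^2/d\rceil$. Lemma~\ref{lem:lower} gives $\nu_k(K_{k+d,n})\ge(\varepsilon-o(1))k^2>0$.

For Corollary~\ref{cor:page}, fix $c>0$, and put $d:=\floor{cm^2/n}$ and $k:=m-d$. Then $d\sim cm^2/n$ and $k\sim m$. Moreover $d$ is in range $r$, with $r=\infty$ in the last case of the corollary. By Theorem~\ref{thm:emb}, for large $m$ the graph $K_{m,n}$ embeds in $m-d$ pages if $c<\sigma_r$, and does not if $c>\sigma_r$. \qed

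\section{Concluding remarks}\label{sec:con}

In range $\infty$, the ratio $d/k$ may tend to zero as slowly as we wish. A diagonal argument therefore extends Theorem~\ref{thm:cr} to the beginning of the linear range. For each $\eta>0$ there is an $\varepsilon_0>0$ such that, for fixed $0<\varepsilon<\varepsilon_0$, $n\gg k$, and $k$ large,
\[
(1-\eta)\,\varepsilon^2n^2\le\nu_k\bigl(K_{\floor{(1+\varepsilon)k},\,n}\bigr)\le(1+\eta)\,\varepsilon^2n^2 .
\]
The general drawings of~\cite{DPS} have about $\varepsilon n^2/2$ crossings here.

We have not determined the asymptotic value of $\nu_k(K_{m,n})$ when $m/k$ tends to a constant greater than $1$, or to infinity. In particular, our arguments do not decide whether the bound $\binom m2\binom n2/k^2$ of~\cite{DPS} is asymptotically exact for fixed $k\ge3$.

We have also left open the critical orders $d=\Theta(k^{1-1/(r+1)})$. The proof of Lemma~\ref{lem:lower} uses only the upper restriction on $d$ in the definition of a range. The proof of Lemma~\ref{lem:upper} uses only the lower restriction and $d\ll k$. So at such a critical order, and for $n\gg k^2/d$,
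\[
1+\frac1{r+1}-o(1)\le\frac{\nu_k(K_{k+d,n})}{d^2n^2/k^2}\le1+\frac1r+o(1).
\]
It would be interesting to know how the constant passes from one step to the next, beginning with its descent from $2$ to $3/2$ when $d$ is of order $\sqrt k$.

\begin{thebibliography}{9}

\bibitem{BK} F.~Bernhart and P.~C. Kainen, The book thickness of a graph, {\em J. Combin. Theory Ser. B} {\bf 27} (1979), 320--331.

\bibitem{CLR} F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg, Embedding graphs in books: a layout problem with applications to VLSI design, {\em SIAM J. Algebraic Discrete Methods} {\bf 8} (1987), 33--58.

\bibitem{DPS} E.~de Klerk, D.~V. Pasechnik, and G.~Salazar, Book drawings of complete bipartite graphs, arXiv:1210.2918.

\bibitem{ENO} H.~Enomoto, T.~Nakamigawa, and K.~Ota, On the pagenumber of complete bipartite graphs, {\em J. Combin. Theory Ser. B} {\bf 71} (1997), 111--120.

\bibitem{Hun} P.~Hungerl\"ander, A crossing lemma with constant $2/27$, arXiv:2612.44886.

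\bibitem{MWW} D.~J. Muder, M.~L. Weaver, and D.~B. West, Pagenumber of complete bipartite graphs, {\em J. Graph Theory} {\bf 12} (1988), 469--489.

\bibitem{OpenAI} OpenAI, The crossing number of complete bipartite graphs, preprint (2026), github.com/openai/math.

\bibitem{Riskin} A.~Riskin, On the outerplanar crossing numbers of $K_{m,n}$, {\em Bull. Inst. Combin. Appl.} {\bf 39} (2003), 16--20.

\bibitem{Kn} The $k$-page crossing number of the complete graph, preprint, arXiv:2612.44632.

\end{thebibliography}
\end{document}
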